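\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A short proof of the extremality\\ of bipolar surfaces to Otsuki tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karpukhin showed that the bipolar surfaces to Otsuki tori are tori and found the Laplace eigenvalues for which their metrics are extremal. We give a short proof of his theorem. The eigenvalue count is read off from explicit eigenfunctions of a single operator on the line. No test functions or elliptic integrals are needed.
\end{abstract}

\section*{Introduction.}
Let $(M,g)$ be a closed connected Riemannian surface. We list the eigenvalues of $\Delta=-\operatorname{div}\operatorname{grad}$ with multiplicities,
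$$
0=\lambda_0(M,g)<\lambda_1(M,g)\leqslant\lambda_2(M,g)\leqslant\ldots,
$$
and consider the scale invariant quantities $\Lambda_i(M,g)=\lambda_i(M,g)\mathrm{Area}(M,g)$. Along an analytic family of metrics they have one-sided derivatives, which leads to the following notion~\cite{ElSoufiIlias,Nadirashvili}.

\begin{definition}
A metric $g$ is extremal for $\Lambda_i$ if every analytic family of metrics $g_t$ with $g_0=g$ satisfies
$$
\frac{d}{dt}\Lambda_i(M,g_t)\Bigl|_{t=0+}\leqslant 0\leqslant\frac{d}{dt}\Lambda_i(M,g_t)\Bigl|_{t=0-}.
$$
\end{definition}

Put $N(\lambda)=\#\{i\geqslant0\,|\,\lambda_i(M,g)<\lambda\}$. Two general theorems connect extremal metrics with minimal surfaces in the unit sphere $\mathbb{S}^n\subset\mathbb{R}^{n+1}$.

\begin{theorem}[El Soufi and Ilias, {\cite[Theorem 3.1(ii)]{ElSoufiIlias}}]\label{ESI}
If $g$ is induced by a minimal immersion $M\looparrowright\mathbb{S}^n$, then $g$ is extremal for $\Lambda_{N(2)}$.
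\end{theorem}

\begin{theorem}[Takahashi, \cite{Takahashi}]\label{Tak}
An isometric immersion $X$ of a surface into $\mathbb{S}^n$ is minimal if and only if $\Delta X=2X$.
\end{theorem}

For a given minimal surface the problem is therefore to find $N(2)$. Penskoi solved it for Lawson tau-surfaces~\cite{PenskoiLawson} and for Otsuki tori~\cite{PenskoiOtsuki} by separating variables and counting zeros of eigenfunctions. The Otsuki tori $O_{p/q}\subset\mathbb{S}^3$ are labelled by the irreducible fractions $p/q\in(1/2,\sqrt2/2)$, and each of them has a bipolar surface $\tilde O_{p/q}\subset\mathbb{S}^4$. The definitions are recalled in Section~\ref{surfaces}. Our aim is a new proof of the following result.

\begin{theorem}[Karpukhin, \cite{Karpukhin}]\label{Main}
The surface $\tilde O_{p/q}$ is a torus. Its induced metric is extremal for $\Lambda_{2q+4p-2}(\mathbb{T}^2,g)$ when $q$ is odd, and for $\Lambda_{q+2p-2}(\mathbb{T}^2,g)$ when $q$ is even.
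\end{theorem}

The proof in~\cite{Karpukhin} has three laborious steps. First, the bipolar surface is matched with a surface obtained by Hsiang--Lawson reduction in $\mathbb{S}^4$. Second, two period integrals are shown to be equal, by differentiating an elliptic integral of the third kind and using a density argument. Third, one eigenvalue is shown to be less than $2$, by means of a test function and an inequality for elliptic integrals. Morozov~\cite[Section 3.3]{Morozov} observed that a rearrangement inequality shortens the third step, while taking the first two from~\cite{Karpukhin}.

We keep Penskoi's strategy but avoid all three steps. The profile curve of $\tilde O_{p/q}$ is the unit tangent vector of the profile curve of $O_{p/q}$, so no matching is required. The periods agree because the quotient of two complex functions stays in the upper half-plane. Finally, we count the negative eigenvalues of $\Delta-2$ multiplied by the conformal factor. For this operator the eigenfunction that had to be estimated is explicit.

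The one-dimensional operator $H$ that arises is not new. It is the rotationally invariant part of the rescaled Jacobi operator of $O_{p/q}$; for the resulting relation between $N(2)$ and the Morse index see Morozov and Penskoi~\cite{MorozovPenskoi}. Rossman and Sultana~\cite{RossmanSultana} used the same rescaling and the eigenvalues $0$ and $-1$ of $H$ to bound the index of tori of revolution, and Ca\~nete~\cite{Canete} found further explicit negative eigenvalues. Moreover, $H$ is a Lam\'e operator, and the functions $v$ and $f$ below are multiples of its classical solutions $\mathrm{sn}$ and $\mathrm{cn}$. The Lam\'e equation was used to find $N(2)$ for other surfaces by Penskoi~\cite{PenskoiLawson} and by Li~\cite{Li}. Thus we claim no novelty for the eigenfunctions themselves, only for the short route from them to Theorem~\ref{Main}. All formulae are verified directly. Apart from standard facts, the proof uses only Theorems~\ref{ESI} and~\ref{Tak} and the Sturm oscillation theorem.

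In Section~\ref{surfaces} we parametrize $\tilde O_{p/q}$ and show that it is a torus. In Section~\ref{count} we compute $N(2)$.

\section{Otsuki tori and their bipolar surfaces.}\label{surfaces}

\subsection{Otsuki tori.}
We identify $\mathbb{R}^4$ with $\mathbb{C}^2$. An Otsuki torus is an immersed minimal torus in $\mathbb{S}^3$, other than the Clifford torus, of the form
$$
I(\alpha,y)=\bigl(r(y)e^{i\alpha},w(y)\bigr),\qquad r>0,\quad r^2+|w|^2=1,
$$
where the profile curve $(r,w)$ is closed. Choose the parameter $y\in\mathbb{R}$ so that $r'^2+|w'|^2=r^2$. Then the induced metric is $r^2(d\alpha^2+dy^2)$, and Theorem~\ref{Tak} gives
\begin{equation}\label{ode}
r''=r-2r^3,\qquad w''=-2r^2w.
\end{equation}
In particular, $r$ and $w$ are real analytic and $c=\Im(\bar ww')$ is constant. Hence
\begin{equation}\label{ww}
\bar ww'=-rr'+ic.
\end{equation}
Taking squared moduli we get $(1-r^2)(r^2-r'^2)=r^2r'^2+c^2$, that is,
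\begin{equation}\label{energy}
r'^2=r^2(1-r^2)-c^2.
\end{equation}

Shift $y$ so that $r$ attains its minimum $\sin a$ at $y=0$. Since $r''(0)\geqslant0$ and the Clifford torus is excluded, we have $0<a<\pi/4$. By~(\ref{energy}), after replacing $w$ with $\bar w$ if necessary,
$$
c=\sin a\cos a\in(0,1/2).
$$
The right hand side of~(\ref{energy}) equals $(r^2-\sin^2a)(\cos^2a-r^2)$. Thus $r$ is periodic, with some period $2T$ such that $r$ increases from $\sin a$ to $\cos a$ on $[0,T]$ and decreases back on $[T,2T]$. The derivative $r'$ vanishes only at the multiples of $T$.

Write $w=|w|e^{i\psi}$. Then $\psi'=c/(1-r^2)$ is positive and $2T$-periodic. As the profile curve is closed, there are coprime positive integers $p,q$ with
\begin{equation}\label{label}
\psi(y+2T)=\psi(y)+\frac{2\pi p}{q}.
\end{equation}
This is the meaning of the label in $O_{p/q}$, see~\cite{Otsuki,PenskoiOtsuki}. (In the notation of~\cite{Karpukhin} one has $r=\sin\nu$, $\psi=\lambda$, and~(\ref{label}) reads $\Omega(a)=p\pi/q$.) We shall not need to know which fractions occur.

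\subsection{Parametrization of $\tilde O_{p/q}$.}
Let $I^*$ be a unit normal to $I$ in $\mathbb{S}^3$. Lawson's bipolar surface~\cite{Lawson} is the image $\tilde O_{p/q}$ of the map $I\wedge I^*$ into $\Lambda^2\mathbb{R}^4$, regarded as an immersed surface covered once. Put
$$
v=\frac{r'}{r},\qquad z=\frac{w'}{r},
$$
so that $(v,z)$ is the unit tangent vector of the profile curve. The vectors
$$
I,\qquad I^*,\qquad I_\alpha/r=(ie^{i\alpha},0),\qquad I_y/r=(ve^{i\alpha},z)
$$
form an orthonormal basis of $\mathbb{R}^4$. So the Hodge star, which is a linear isometry of $\Lambda^2\mathbb{R}^4$, takes $I\wedge I^*$, up to a fixed sign, to
$$
(ie^{i\alpha},0)\wedge(ve^{i\alpha},z)=\cos\alpha\;e_2\wedge(0,z)-\sin\alpha\;e_1\wedge(0,z)-v\,e_1\wedge e_2,
$$
where $e_1=(1,0)$ and $e_2=(i,0)$. Up to an isometry, $\tilde O_{p/q}$ is therefore parametrized by
$$
J(\alpha,y)=\bigl(z(y)\cos\alpha,\;z(y)\sin\alpha,\;v(y)\bigr)\in\mathbb{S}^4\subset\mathbb{C}^2\oplus\mathbb{R}.
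$$
Set $\rho=|z|^2$. By~(\ref{energy}),
$$
\rho=1-v^2=r^2+\frac{c^2}{r^2},\qquad 0<\rho\leqslant1.
$$

\begin{prop}\label{key}
Let $H=-\dfrac{d^2}{dy^2}-2\rho$ and $f=r-\dfrac cr$. Then
$$
Hv=0,\qquad Hf=(2c-1)f,\qquad Hz=-z.
$$
The map $J$ is a minimal immersion with induced metric $\rho\,(d\alpha^2+dy^2)$.
\end{prop}
\begin{proof}
Put $s=c/r$, so that $\rho=r^2+s^2$ and $f=r-s$. From~(\ref{ode}) we obtain
$$
r'=vr,\qquad s'=-vs,\qquad v'=1-2r^2-v^2=s^2-r^2,\qquad z'=-2rw-vz.
$$
In particular, $f'=v(r+s)$. Differentiating once more and using $w'=rz$, we find
\begin{align*}
v''&=-2v(s^2+r^2)=-2\rho v,\\
f''&=\bigl(v^2-(r+s)^2\bigr)f=(1-2c-2\rho)f,\\
z''&=(v^2-v'-2r^2)z=(1-2\rho)z.
\end{align*}
These are the three identities. The first and the last give $J_{\alpha\alpha}+J_{yy}=-2\rho J$. Since $|J|=1$, it follows that $|J_\alpha|^2+|J_y|^2=2\rho$. Clearly $|J_\alpha|^2=\rho$ and $J_\alpha\perp J_y$. Hence the metric is as stated and $\Delta J=2J$, so $J$ is minimal by Theorem~\ref{Tak}.
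\end{proof}

\subsection{Zeros and periods.}
Write $z=\sqrt\rho\,e^{i\theta}$ with an analytic function $\theta$.

\begin{prop}\label{zeros}
Each of the $2T$-periodic functions $v$ and $f$ has exactly two zeros on $[0,2T)$. The function $\theta$ satisfies $\theta'>0$ and
$$
\theta(y+2T)=\theta(y)+\frac{2\pi p}{q}.
$$
\end{prop}
\begin{proof}
The zeros of $v$ are those of $r'$. The zeros of $f$ are the points where $r=\sqrt c$, and $\sin a<\sqrt c<\cos a$. This proves the first claim. Next,
$$
\rho\,\theta'=\Im(\bar zz')=-2r\Im(\bar zw)=2c>0.
$$
By~(\ref{ww}), the function $\bar wz=-r'+ic/r$ is $2T$-periodic and takes values in the upper half-plane. Hence its continuous argument $\theta-\psi$ is $2T$-periodic, and it remains to apply~(\ref{label}).
\end{proof}

In order to treat both parities of $q$ at once, put
\begin{equation}\label{km}
(k,m)=\begin{cases}(q,\,2p)&\text{if $q$ is odd,}\\ (q/2,\,p)&\text{if $q$ is even,}\end{cases}
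\qquad L=2kT.
\end{equation}
Then $k$ and $m$ are coprime and $m/k=2p/q$. By Proposition~\ref{zeros},
\begin{equation}\label{shift}
\theta(y+L)=\theta(y)+m\pi,\qquad z(y+L)=(-1)^mz(y).
\end{equation}
Thus $J$ is invariant under the lattice $\Gamma$ generated by $(2\pi,0)$ and $(m\pi,L)$.

\begin{prop}\label{torus}
The immersion $J\colon\mathbb{R}^2/\Gamma\to\mathbb{S}^4$ is one-to-one outside finitely many circles $y=\mathrm{const}$. Consequently, $\tilde O_{p/q}$ is the torus $\mathbb{R}^2/\Gamma$.
\end{prop}
\begin{proof}
By Proposition~\ref{zeros}, we can write $v=V(\theta)$, where $V$ is analytic on $\mathbb{R}$ and has period $2\pi p/q=m\pi/k$. This is the least period, since over it $V$ has just one interval of positivity and one of negativity.

Suppose that $J(\tilde\alpha,\tilde y)=J(\alpha,y)$. Since $z$ does not vanish, the first two components show that $(e^{i\tilde\alpha},z(\tilde y))=\pm(e^{i\alpha},z(y))$. So for some integer $j$ we have
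$$
\theta(\tilde y)=\theta(y)+j\pi,\qquad\tilde\alpha\equiv\alpha+j\pi\pmod{2\pi}.
$$
By~(\ref{shift}), moving $(\tilde\alpha,\tilde y)$ by an element of $\Gamma$ we may assume that $0\leqslant j<m$. If $j=0$, then the two points coincide in $\mathbb{R}^2/\Gamma$. If $0<j<m$, then $j\pi$ is not a multiple of $m\pi/k$, because $k$ and $m$ are coprime. The last component of $J$ gives $V(\theta(y)+j\pi)=V(\theta(y))$, and this analytic equation is then not an identity. Hence it has only finitely many solutions $y$ modulo $L$.
\end{proof}

\section{Proof of the main theorem.}\label{count}

\subsection{Reduction to a Sturm--Liouville problem.}
For $l\in\mathbb{Z}$ let $n_l$ be the number of eigenvalues $\mu<-l^2$, counted with multiplicities, of the problem
\begin{equation}\label{SL}
Hh=\mu h,\qquad h(y+L)=(-1)^{lm}h(y).
\end{equation}

\begin{prop}\label{sum}
For the torus $\tilde O_{p/q}$ one has $N(2)=\sum_{l\in\mathbb{Z}}n_l$.
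\end{prop}
\begin{proof}
By the min-max principle, $N(2)$ is the largest dimension of a space of functions on which the quadratic form
$$
\int_{\tilde O_{p/q}}\bigl(|\nabla u|^2-2u^2\bigr)\,dA=\int_{\mathbb{R}^2/\Gamma}\bigl(u_\alpha^2+u_y^2-2\rho u^2\bigr)\,d\alpha\,dy
$$
is negative definite. By the same principle, this dimension is the number of negative eigenvalues of $-\partial_\alpha^2+H$ on the flat torus $\mathbb{R}^2/\Gamma$. Now expand in Fourier series with respect to $\alpha$. A function $h(y)e^{il\alpha}$ is $\Gamma$-invariant exactly when $h(y+L)=(-1)^{lm}h(y)$, and on such functions the operator acts as $H+l^2$.
\end{proof}

We use the oscillation theorem in the following form.

\begin{prop}[{\cite[Chapter 8, Theorem 3.1]{CL}}]\label{Sturm}
Let $Q$ be a smooth real $L$-periodic function. Let $\mu_1\leqslant\mu_2\leqslant\ldots$ be the eigenvalues of $-d^2/dy^2+Q$, with multiplicities, under one of the conditions $h(y+L)=\pm h(y)$. Let $n\geqslant1$ be even in the periodic case and odd in the antiperiodic case. Then a real eigenfunction has exactly $n$ zeros on $[0,L)$ if and only if its eigenvalue is $\mu_n$ or $\mu_{n+1}$. Moreover, $\mu_i<\mu_n$ for $i<n$.
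\end{prop}

Note that these eigenvalues are numbered from $1$ in both cases. The successive eigenfunctions have $0,2,2,4,4,\ldots$ zeros in the periodic case and $1,1,3,3,\ldots$ zeros in the antiperiodic case.

\subsection{Proof of Theorem~\ref{Main}.}
The surface is a torus by Proposition~\ref{torus}, and it is minimal by Proposition~\ref{key}. By Theorem~\ref{ESI} and Proposition~\ref{sum}, it remains to find the numbers $n_l$.

\smallskip
\textit{The case $|l|\geqslant2$.} Since $\rho\leqslant1$, all eigenvalues of~(\ref{SL}) are at least $-2$. Hence $n_l=0$.

\smallskip
\textit{The case $l=\pm1$.} By Proposition~\ref{key} and~(\ref{shift}), the functions $\Re z=\sqrt\rho\cos\theta$ and $\Im z=\sqrt\rho\sin\theta$ are linearly independent solutions of~(\ref{SL}) with $\mu=-1$. Each has $m$ zeros on $[0,L)$, because $\theta$ is strictly increasing and gains $m\pi$ over this interval. Proposition~\ref{Sturm} gives $\mu_m=\mu_{m+1}=-1$ and $n_{\pm1}=m-1$.

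\smallskip
\textit{The case $l=0$.} By Proposition~\ref{key}, the functions $f$ and $v$ solve~(\ref{SL}) with $\mu=2c-1<0$ and $\mu=0$ respectively. By Proposition~\ref{zeros}, each has $2k$ zeros on $[0,L)$. Proposition~\ref{Sturm} gives $\mu_{2k}=2c-1$ and $\mu_{2k+1}=0$, so $n_0=2k$.

\smallskip
Altogether,
$$
N(2)=2k+2(m-1).
$$
By~(\ref{km}), this equals $2q+4p-2$ for odd $q$ and $q+2p-2$ for even $q$. \qed

\end{document}
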